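\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Positivity and Contractivity of Jordan Triple Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Jordan triple which is complete in a norm satisfying
$\|\{x,x,x\}\|=\|x\|^3$ is shown to be the $\ell_\infty$-sum of a
$JB^*$-triple and a $JB^*$-triple whose product has been multiplied by $-1$.
Thus the positivity axiom for $JB^*$-triples only fixes a sign. This settles
a problem going back to Kaup, and gives the Jordan form of Zettl's
decomposition theorem. It is deduced from a structure theorem for arbitrary
hermitian Jordan triples, which also splits the reflexive ones into positive,
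flat and negative parts. In addition, the partial triple product of every
complex Banach space is proved to be contractive. This answers a question of
Neal and Russo, and gives a short proof of the Friedman--Russo inequality.
\end{abstract}
\maketitle

\section{Introduction}

Several of the original axioms for a $C^*$-algebra turned out to be
consequences of the identity $\|x^*x\|=\|x\|^2$. The positivity of the
spectrum of $x^*x$ is one of them (see \cite{DB} for the history), and the
inequality $\|xy\|\leq\|x\|\|y\|$ is another \cite{AE,Seb}. The
$JB^*$-triples, whose open unit balls are the bounded symmetric domains
\cite{K83}, are defined by a similar list of axioms. Here positivity cannot
simply be deleted, since the remaining axioms are unaffected when the product
is multiplied by $-1$. The problem is whether this change of sign, made on a
direct summand, is the only thing that can happen.

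We prove below that it is. We also show that the contractivity of the triple
product comes directly from the convexity of the unit ball, and that it
therefore holds for the partial triple product carried by an arbitrary
complex Banach space.

Let us fix the terminology. A \emph{Jordan triple} is a complex vector space
$U$ with a product $\{x,y,z\}$, symmetric and bilinear in $x,z$ and conjugate
linear in $y$, for which the operators $L(x,y):z\mapsto\{x,y,z\}$ satisfy
\begin{equation}\label{J}
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).
\end{equation}
A subspace is an \emph{ideal} if it contains every product which has a factor
in it. We call $U$ a \emph{Banach Jordan triple} if it has a complete norm
for which the product is continuous. It is a \emph{hermitian Jordan triple}
if, in addition, each $L(x,x)$ is a hermitian operator, that is, if
$e^{itL(x,x)}$ is an isometry for all real $t$. A \emph{$JB^*$-triple} is a
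hermitian Jordan triple in which
\[
\|L(x,x)\|=\|x\|^2\quad\text{and}\quad\sigma(L(x,x))\subseteq[0,\infty)
\qquad(x\in U).
\]
An \emph{anti-$JB^*$-triple} is obtained from a $JB^*$-triple by reversing
the sign of the product. Our main result is the following.

\begin{theorem}\label{main}
For a Jordan triple $U$ with a complete norm, the following conditions are
equivalent:
\begin{itemize}
\item[(a)] $U$ is a hermitian Jordan triple, and $\|L(x,x)\|=\|x\|^2$ for all
$x\in U$;
\item[(b)] $\|\{x,x,x\}\|=\|x\|^3$ for all $x\in U$;
\item[(c)] $U$ is the $\ell_\infty$-sum of closed ideals $U_+$ and $U_-$,
where $U_+$ is a $JB^*$-triple and $U_-$ is an anti-$JB^*$-triple.
\end{itemize}
The decomposition in {\rm(c)} is unique.
\end{theorem}

Condition (b) makes no reference to spectra, to hermitian operators, or even
to the continuity of the product. The substance of the theorem is that (a)
implies (c), and we obtain this from a result about all hermitian Jordan
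triples. For an element $x$ of such a triple, define $p_+(x),p_-(x)\geq0$ by
\[
p_\pm(x)^2=\max\bigl(\sigma(\pm L(x,x))\cup\{0\}\bigr).
\]
The \emph{annihilator} of $U$ consists of those $x$ for which every product
having $x$ as a factor is zero.

\begin{theorem}\label{structure}
Let $U$ be a hermitian Jordan triple. Then $p_+$ and $p_-$ are continuous
seminorms. There are a $JB^*$-triple $E_+$, an anti-$JB^*$-triple $E_-$, and a
triple homomorphism
\[
\pi=(\pi_+,\pi_-):U\rightarrow E_+\oplus_\infty E_-
\]
with dense range, such that $\|\pi_\pm x\|=p_\pm(x)$ for all $x$. The kernel
of $\pi$ is the annihilator of $U$.
\end{theorem}

Now let $X$ be any complex Banach space, with open unit ball $B$. Its
\emph{symmetric part} $X_s$ is the set of values at $0$ of the complete
holomorphic vector fields on $B$. This is a closed complex subspace, and for
each $a\in X_s$ there is a unique bounded symmetric bilinear map
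$(x,y)\mapsto\{x,a,y\}$ on $X$ such that $z\mapsto a-\{z,a,z\}$ is complete
\cite{KU,BKU}. The resulting map $X\times X_s\times X\rightarrow X$ is the
\emph{partial triple product} of $X$. For a $JB^*$-triple one has $X_s=X$,
and one recovers the given product \cite{K83}.

\begin{theorem}\label{partial}
In every complex Banach space $X$,
\[
\|\{x,a,y\}\|\leq\|x\|\|a\|\|y\|\qquad(x,y\in X,\ a\in X_s).
\]
\end{theorem}

Theorems \ref{main} and \ref{structure} are proved in \S\ref{seminorms}. The
main step is to show that a nonzero value $p_+(x)^2$ is attained on $L(x,x)$
by a state of $B(U)$ which is nonnegative on \emph{all} of the operators
$L(y,y)$. Theorem \ref{partial} is proved in \S\ref{ptp}, which can be read
on its own. In \S\ref{appl} we give seminorm and isomorphic versions of
Theorem \ref{main}, and we decompose the reflexive hermitian Jordan triples.
The examples in \S\ref{ex} indicate the limits of these results.

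Hermitian Jordan triples were introduced by Kaup \cite{K77} as the
infinitesimal models of symmetric complex Banach manifolds. Their
decomposition according to sign is classical in finite dimensions, and for
manifolds modelled on Hilbert space it is part of the classification in
\cite{K81}. In \cite{K83} Kaup developed the spectral theory of a single
element, related the two norm identities of Theorem \ref{main} in the
hermitian case, and treated the spectral seminorm under the assumption of
positivity. To the best of our knowledge, the question whether (a) implies
(c) originates in that paper and has remained open. Its associative
counterpart is Zettl's theorem \cite{Zettl} that a $C^*$-ternary ring is the
direct sum of a ternary ring of operators and the negative of one (see
\cite{PR} for recent work). The inequality in Theorem \ref{partial} was
proved for $JB^*$-triples by Friedman and Russo \cite[Corollary 3]{FR}, as a
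consequence of their Gelfand--Naimark theorem. Neal and Russo asked whether
it can fail for partial triple products \cite[Problem 1]{NR}. Another of
their questions, on the symmetric parts of preduals, was answered in
\cite{PS}.

\section{Some Jordan triple preliminaries}\label{prelim}

Background on Jordan triples may be found in \cite{CR,K83,Loos}, and on
hermitian operators in \cite{BD}. The material in this section is known, but
we include short proofs of the particular statements that we need.

Let $X$ be a nonzero complex Banach space. A \emph{state} of $B(X)$ is a
linear functional $\omega$ with $\omega(1)=1=\|\omega\|$. The hermitian
operators form a closed real subspace of $B(X)$. If $H$ is hermitian, then
$\sigma(H)$ is real, its convex hull is the set of values of the states at
$H$, and
\[
\|e^H\|=e^{\max\sigma(H)},\qquad\|H\|=\max\{|s|:s\in\sigma(H)\}
\]
(see \cite{BD}; the last formula is Sinclair's theorem). We shall also use
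the fact that if $T\in B(X)$ has real spectrum and $Y$ is a closed invariant
subspace, then
\begin{equation}\label{restrict}
\sigma(T|_Y)\subseteq\sigma(T).
\end{equation}
This holds because the resolvent set of $T$ is connected.

\begin{lemma}\label{herm}
Let $H\in B(X)$ be hermitian.
\begin{itemize}
\item[(a)] $\operatorname{Re}\omega(H^2)\geq0$ for every state $\omega$.
\item[(b)] If $\sigma(H)\subseteq(-\infty,0]$, then $\|e^{tH}\|\leq1$ and
$\|He^{tH}\|\leq1/t$ for $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $t$ we have $\|\cos tH\|\leq1$, and hence
$\operatorname{Re}\omega(1-\cos tH)\geq0$. Dividing by $t^2$ and letting
$t\rightarrow0$ gives (a). In (b) we have $\|e^{zH}\|\leq1$ whenever
$\operatorname{Re}z\geq0$, and we apply Cauchy's estimate on the disc with
center $t$ and radius $t$.
\end{proof}

Let $U$ be a Jordan triple. We write $x^{[3]}=\{x,x,x\}$ and
$Q(x)y=\{x,y,x\}$. Written out, (\ref{J}) is the identity
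\begin{equation}\label{J2}
\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}.
\end{equation}
In particular $iL(x,x)$ is a derivation, so that in a Banach Jordan triple
$e^{itL(x,x)}$ is an automorphism for real $t$. With $D=L(x,x)$, two standard
consequences of (\ref{J2}) are
\begin{equation}\label{powers}
DQ(x)=Q(x)D,\qquad\{D^jx,D^kx,D^lx\}=D^{j+k+l+1}x\quad(j,k,l\geq0).
\end{equation}
We have the polarization formulas
\begin{align}
L(x,y)&=\frac14\sum_{\zeta^4=1}\zeta\,L(x+\zeta y,x+\zeta y),\label{pol2}\\
\{x,y,z\}&=\frac1{32}\sum_{\zeta^4=\eta^4=1}\zeta\bar\eta\,
(x+\zeta y+\eta z)^{[3]}.\label{pol3}
\end{align}
It follows from (\ref{pol3}) and homogeneity that if $q$ is a seminorm with
$q(x^{[3]})\leq q(x)^3$ for all $x$, then
\begin{equation}\label{bound}
q(\{x,y,z\})\leq14\,q(x)q(y)q(z).
\end{equation}

Suppose now that $U$ is a nonzero Banach Jordan triple, and fix $M>0$ with
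$\|\{x,y,z\}\|\leq M\|x\|\|y\|\|z\|$. By (\ref{powers}), the closed span
$U_x$ of the vectors $D^kx$ $(k\geq0)$ is a subtriple. We put
\[
\Sigma(x)=\sigma(D|_{U_x})\cup\{0\}.
\]
The next result is a form of a lemma of Kaup \cite{K83}.

\begin{lemma}\label{spec}
For each $x\in U$,
\[
\sigma(L(x,x))\subseteq\{\tfrac12(s+t):s,t\in\Sigma(x)\},\qquad
\sigma(Q(x)^2)\subseteq\{st:s,t\in\Sigma(x)\}.
\]
\end{lemma}

\begin{proof}
We use the algebraic fact that the Bergman operator
$1-2L(u,w)+Q(u)Q(w)$ is bijective as soon as its range contains $2u-Q(u)w$
\cite[Proposition 3.2]{Loos}. Let $D=L(x,x)$ and $Q=Q(x)$, and suppose that
$\lambda\neq0$ and $1/\lambda\notin\Sigma(x)$. For $u=\lambda x$ and $w=x$
the Bergman operator is $1-2\lambda D+\lambda^2Q^2$. By (\ref{powers}) it
agrees with $(1-\lambda D)^2$ on $U_x$. Its range therefore contains $U_x$,
and so it is invertible.

Let $\chi$ be a character of a maximal commutative subalgebra of $B(U)$
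containing $D$ and $Q^2$, and let $s,t$ be the roots of
$z^2-2\chi(D)z+\chi(Q^2)$. By the preceding paragraph $s,t\in\Sigma(x)$.
Since $\chi(D)=\frac12(s+t)$ and $\chi(Q^2)=st$, the lemma follows.
\end{proof}

If $U$ is hermitian we let $p=\max\{p_+,p_-\}$. Thus
\begin{equation}\label{p}
p(x)^2=\|L(x,x)\|\leq M\|x\|^2.
\end{equation}

\begin{corollary}\label{calculus}
Let $U$ be a hermitian Jordan triple, $x\in U$ and $D=L(x,x)$. For every
entire function $f$,
\begin{equation}\label{fc}
p_\pm(f(D)x)^2=\max\{\pm s|f(s)|^2:s\in\Sigma(x)\}.
\end{equation}
In particular $p_\pm(x^{[3]})=p_\pm(x)^3$. If $x_0=x$ and
$x_{n+1}=x_n^{[3]}$, then
\begin{equation}\label{radius}
p(x)=\lim_n\|x_n\|^{1/3^n}.
\end{equation}
\end{corollary}

\begin{proof}
Let $a=f(D)x$ and $g(z)=zf(z)\overline{f(\bar z)}$. By (\ref{powers}),
$L(a,a)$ agrees with $g(D)$ on $U_x$. Since $U_a\subseteq U_x\subseteq U$, two
applications of (\ref{restrict}) give
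\[
\Sigma(a)\subseteq g(\Sigma(x))\subseteq\sigma(L(a,a))\cup\{0\}.
\]
By Lemma \ref{spec} the two outer sets have the same maximum and the same
minimum. As $\Sigma(x)$ is real, this proves (\ref{fc}). The statement about
cubes follows by comparing $f(z)=1$ with $f(z)=z$. Finally,
$x_n=D^{(3^n-1)/2}x$, and so for $n\geq1$,
\[
M^{-1/2}p(x)^{3^n}=M^{-1/2}p(x_n)\leq\|x_n\|\leq p(x)^{3^n-1}\|x\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{commute}
If $U$ is a hermitian Jordan triple and $a,b\in U_x$, then $L(a,a)$ and
$L(b,b)$ commute.
\end{lemma}

\begin{proof}
Let $H=L(a,a)$ and $K=L(b,b)$. Their restrictions to $U_x$ are limits of
polynomials in $L(x,x)$. Hence $C=[iH,iK]$ is a derivation which vanishes on
$U_x$, and $[C,H]=L(Ca,a)+L(a,Ca)=0$. It follows that
$e^{itH}Ke^{-itH}=K+it[H,K]$. The left side is bounded for $t\in\mathbb R$,
and thus $[H,K]=0$.
\end{proof}

\section{Positive states and spectral seminorms}\label{seminorms}

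Let $U$ be a nonzero hermitian Jordan triple. For each state $\omega$ of
$B(U)$, the sesquilinear form $(y,z)\mapsto\omega(L(y,z))$ is real on the
diagonal, and is therefore a hermitian form. We say that $\omega$ is
\emph{positive} if this form is positive semidefinite.

In a $JB^*$-triple all states are positive by definition, and those of the
form $T\mapsto\varphi(Tv)$ give the Hilbertian seminorms of Barton and
Friedman \cite{BF}. The following lemma obtains such seminorms from a
spectral hypothesis on the single element $v$.

\begin{lemma}\label{key}
Let $V$ be a hermitian Jordan triple, $v\in V$, $K=L(v,v)$ and
$\varphi\in V^*$. Suppose that
\[
\sigma(K)\subseteq[0,\infty),\qquad\varphi\circ K=\varphi,\qquad
\varphi(v)=\|\varphi\|\|v\|=1.
\]
Then $\varphi\{y,y,v\}\geq0$ for all $y\in V$.
\end{lemma}

\begin{proof}
Consider the state $\omega(T)=\varphi(Tv)$ and the bounded hermitian form
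\[
h(y,z)=\omega(L(y,z))=\varphi\{y,z,v\}.
\]
Call $T\in B(V)$ \emph{$h$-symmetric} if $h(Ty,z)=h(y,Tz)$ for all $y,z$. We
let $Q=Q(v)$ and $R=2K-1$.

We first show that $K$, and hence $R$, is $h$-symmetric. We have
$h(y,v)=\varphi(Ky)=\varphi(y)$, and therefore
$\varphi(Qy)=h(v,y)=\overline{\varphi(y)}$. From (\ref{J2}),
\[
\{y,z,Kv\}=2K\{y,z,v\}-Q\{z,y,v\},
\]
so that $\varphi\{y,z,Kv\}=2h(y,z)-\overline{h(z,y)}=h(y,z)$. Applying
$\varphi$ to
\[
K\{y,z,v\}=\{Ky,z,v\}-\{y,Kz,v\}+\{y,z,Kv\}
\]
we obtain $h(Ky,z)=h(y,Kz)$.

Next we evaluate $\omega$ on two products. Directly from the definitions,
\begin{equation}\label{prod1}
\omega(L(v,z)L(y,v))=\varphi\{v,z,Ky\}=h(Ky,z).
\end{equation}
By (\ref{J}), $[L(v,z),L(y,v)]=L(\{y,z,v\},v)-L(y,Kz)$, and the value of
$\omega$ on this operator is $h(y,z)-h(Ky,z)$. Subtracting from
(\ref{prod1}), we find that
\begin{equation}\label{prod2}
\varphi\{y,v,Qz\}=\omega(L(y,v)L(v,z))=h(Ry,z).
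\end{equation}
The operator
\[
H_1=L(y,v)+L(v,y)=L(y+v,y+v)-L(y,y)-L(v,v)
\]
is hermitian. So is the operator $H_2=iL(y,v)-iL(v,y)$, obtained by replacing
$y$ with $iy$. Since
\[
H_1^2+H_2^2=2L(v,y)L(y,v)+2L(y,v)L(v,y)
\]
and $2K+2R=1+3R$, it follows from (\ref{prod1}), (\ref{prod2}) and Lemma
\ref{herm}(a) that
\begin{equation}\label{variance}
h((1+3R)y,y)\geq0\qquad(y\in V).
\end{equation}
(The left side is real because $R$ is $h$-symmetric.)

The operator $1+3R$ may well have negative spectrum. However, $h$ does not
distinguish $R$ from $Q^2$. To see this, we use (\ref{J2}) in the form
\[
\{w,v,Ky\}=\{Kw,v,y\}-\{v,Qw,y\}+K\{w,v,y\}.
\]
Take $w=Qz$, so that $Kw=QKz$ by (\ref{powers}). Applying $\varphi$ and using
(\ref{prod2}) three times, we get
\begin{align*}
h(y,Q^2z)&=\varphi\{y,v,QKz\}+\varphi\{y,v,Qz\}-\varphi\{Ky,v,Qz\}\\
&=h(Ry,Kz)+h(Ry,z)-h(RKy,z)\\
&=h(Ry,z)=h(y,Rz).
\end{align*}
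Since $h$ is hermitian, we also have $h(Q^2y,z)=h(Ry,z)$. Thus $T=1+3Q^2$ is
$h$-symmetric, and $h(Ty,y)\geq0$ for all $y$ by (\ref{variance}).

By (\ref{restrict}) we have $\Sigma(v)\subseteq[0,\infty)$, and so Lemma
\ref{spec} shows that $\sigma(T)\subseteq[1,r]$ for some $r$. The binomial
series in $1-T/r$ therefore converges to give an operator $W=T^{-1/2}$. Its
coefficients are real, so $W$ is $h$-symmetric. We conclude that
\[
h(y,y)=h(WTWy,y)=h(TWy,Wy)\geq0.\qedhere
\]
\end{proof}

A given element $x$ need not satisfy any of the hypotheses of this lemma. We
shall arrange them in a larger triple, by concentrating $x$ at the top of its
spectrum.

\begin{proposition}\label{state}
Let $U$ be a hermitian Jordan triple, and suppose that $p_+(x)>0$. Then
there is a positive state $\omega$ of $B(U)$ with $\omega(L(x,x))=p_+(x)^2$.
\end{proposition}

\begin{proof}
We may assume that $p_+(x)=1$. Let $D=L(x,x)$, and for $n\geq0$ put
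\[
v_n=e^{n(D-1)}x,\qquad K_n=L(v_n,v_n).
\]
Thus $K_0=D$, and the $K_n$ commute by Lemma \ref{commute}. Since
$\max\Sigma(x)=1$, we see from (\ref{fc}) that
\begin{equation}\label{vn}
p_+(v_n)=1,\qquad p_-(v_n)^2\leq e^{-2n}\|D\|.
\end{equation}
By Lemma \ref{herm}(b) the norms $\|v_n\|$ decrease to a limit $c$, and
$c\geq M^{-1/2}>0$ by (\ref{p}).

We look for a functional which is fixed by all the $K_j$ and takes the value
$c$ at $x$. For $n\geq1$ let
\[
A_n=\prod_{j=0}^ne^{n(K_j-1)}.
\]
By (\ref{vn}) and Lemma \ref{herm}(b),
\begin{equation}\label{An}
\|A_n\|\leq1,\qquad\|A_n(K_j-1)\|\leq1/n\quad(0\leq j\leq n).
\end{equation}
On $U_x$ we have $K_j=De^{2j(D-1)}$. Hence $A_n$ agrees there with $f_n(D)$,
where $f_n$ is entire and $f_n(1)=1$. Writing $f_n(z)=1+g_n(z)(z-1)$ and
using Lemma \ref{herm}(b) again, we have for fixed $n$ that
\[
e^{m(D-1)}A_nx-v_m=g_n(D)(D-1)e^{m(D-1)}x\rightarrow0
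\qquad(m\rightarrow\infty).
\]
Since $e^{m(D-1)}$ is a contraction, it follows that $\|A_nx\|\geq c$. Choose
$\psi_n\in U^*$ of norm one with $\psi_n(A_nx)=\|A_nx\|$, and let $\psi$ be a
weak$^*$ cluster point of the sequence $\psi_n\circ A_n$. Then
$\|\psi\|\leq1$ and $\psi(x)\geq c$, and (\ref{An}) gives
$\psi\circ K_j=\psi$ for all $j$. The case $j=0$ shows that
$\psi(v_n)=\psi(x)$ for all $n$. As $\|v_n\|\rightarrow c$, this common value
is $c$.

Now let $V=\ell_\infty(U)/c_0(U)$, whose norm is
$\|[y_n]\|=\limsup\|y_n\|$. This is a Banach Jordan triple under the
coordinatewise product. It is hermitian, because the operators $e^{itL(y,y)}$
also act coordinatewise. Fix a free ultrafilter $\mathcal U$ on the indices,
and put
\[
v=[v_n],\qquad K=L(v,v),\qquad
\varphi([y_n])=c^{-1}\lim_{\mathcal U}\psi(y_n).
\]
Then $\|v\|=c$, $\|\varphi\|\leq c^{-1}$, $\varphi(v)=1$ and
$\varphi\circ K=\varphi$. Moreover
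$\|e^{-K}\|\leq\limsup\|e^{-K_n}\|\leq1$ by (\ref{vn}), so that
$\sigma(K)\subseteq[0,\infty)$. Applying Lemma \ref{key} to the constant
sequences, we find that the state
\[
\omega(T)=c^{-1}\lim_{\mathcal U}\psi(Tv_n)\qquad(T\in B(U))
\]
is positive. Since $\psi\circ D=\psi$, we have $\omega(D)=1$.
\end{proof}

\begin{corollary}\label{seminorm}
On a hermitian Jordan triple, $p_+$ and $p_-$ are continuous seminorms, and
\begin{equation}\label{Lbound}
\|L(x,y)\|\leq4\,p(x)p(y).
\end{equation}
\end{corollary}

\begin{proof}
Each positive state $\omega$ determines a seminorm
$x\mapsto\omega(L(x,x))^{1/2}$, which is dominated by $p_+$. By Proposition
\ref{state}, $p_+$ is the supremum of these seminorms and the zero seminorm.
It is continuous by (\ref{p}). Reversing the sign of the product gives a
hermitian Jordan triple in which $p_+$ and $p_-$ are interchanged, so the
same is true of $p_-$. From (\ref{pol2}) and (\ref{p}) we now get
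$\|L(x,y)\|\leq(p(x)+p(y))^2$, and (\ref{Lbound}) follows by homogeneity.
\end{proof}

We are ready to prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{structure}]
By Corollaries \ref{calculus} and \ref{seminorm}, the inequality
(\ref{bound}) holds with $q=p_+$. Hence $\ker p_+$ is a closed ideal, and the
completion $E_+$ of $U/\ker p_+$ in the norm $p_+$ is a Banach Jordan triple
in which $\|a^{[3]}\|=\|a\|^3$. Let $\pi_+:U\rightarrow E_+$ be the canonical
homomorphism. It is continuous and has dense range. In checking that $E_+$ is
a $JB^*$-triple we may suppose that it is nonzero.

A bounded automorphism $g$ of $U$ satisfies $L(gy,gy)=gL(y,y)g^{-1}$, and so
it preserves $p_+$. If $a=\pi_+x$, then
$e^{itL(a,a)}\pi_+=\pi_+e^{itL(x,x)}$, and it follows that $e^{itL(a,a)}$ is
an isometry. Since the hermitian operators form a closed set, $E_+$ is a
hermitian Jordan triple. By (\ref{radius}) and (\ref{p}),
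$\|L(a,a)\|=\|a\|^2$ for all $a\in E_+$.

Let $a=\pi_+x$ once more. For a polynomial $f$ we may compute the norm of
$f(L(a,a))a=\pi_+(f(L(x,x))x)$ by using (\ref{fc}) either in $E_+$ or in $U$.
This gives
\[
\max\{|s||f(s)|^2:s\in\Sigma(a)\}=\max\{s|f(s)|^2:s\in\Sigma(x),\ s\geq0\}.
\]
A polynomial can be equal to $1$ at a given negative number and arbitrarily
small on $[0,p_+(x)^2]$. Hence $\Sigma(a)\subseteq[0,\infty)$, that is,
$p_-(a)=0$. The seminorm $p_-$ of $E_+$ is continuous, so it vanishes
identically, and $E_+$ is a $JB^*$-triple. Reversing the sign of the product,
we obtain $E_-$ and $\pi_-$ in the same way.

To see that $\pi$ has dense range, let $x\in U$ and $\varepsilon>0$. Choose a
continuous function $F:\mathbb R\rightarrow[0,1]$ which is $0$ on
$(-\infty,0]$ and $1$ on $[\varepsilon^2/4,\infty)$. If the polynomial $f$ is
sufficiently close to $F$ on $\Sigma(x)$, and $y=f(L(x,x))x$, then
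(\ref{fc}) gives $p_+(x-y)<\varepsilon$ and $p_-(y)<\varepsilon$. Thus the
closure of $\pi(U)$ contains $(\pi_+x,0)$. It therefore contains $E_+$, and
by symmetry it contains $E_-$.

Finally, $\|\pi x\|=p(x)$. By (\ref{Lbound}) and (\ref{p}), this vanishes
exactly when $x$ is in the annihilator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). The product is continuous by (\ref{bound}). If $g$ is a bounded
automorphism and $y_n$ is the $n$-th iterated cube of $y$, then
\[
\|gy\|^{3^n}=\|gy_n\|\leq\|g\|\|y\|^{3^n},
\]
and so $g$ is a contraction. Applying this to $g=e^{\pm itL(x,x)}$, we see
that $U$ is hermitian. By (\ref{radius}), $p(x)=\|x\|$, which is (a).
Conversely (a) implies (b), since $p(x^{[3]})=p(x)^3$.

If (a) holds, then the map $\pi$ of Theorem \ref{structure} is an isometry
with dense range. It is thus surjective, and we have (c). Given (c), a
product with factors from both ideals lies in $U_+\cap U_-=\{0\}$. For
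$x=x_++x_-$, the operator $L(x,x)$ is therefore the direct sum of
$L(x_+,x_+)|_{U_+}$ and $L(x_-,x_-)|_{U_-}$. This gives (a). It also shows
that $p_\pm(x)=\|x_\pm\|$, so that necessarily $U_\pm=\ker p_\mp$.
\end{proof}

\section{Partial triple products}\label{ptp}

In this section $X$ is a complex Banach space and $B$ is its open unit ball.
We deduce Theorem \ref{partial} from an estimate for convex mappings. The use
of the mean $f^{-1}(\frac12(f(x)+f(y)))$ is classical in the study of such
mappings (see, e.g., \cite{Suf}), and the choice $y=-x$ gives the familiar
bound $\|P(x,x)\|\leq\|x\|^2$ in the notation below. Polarizing that bound
loses a constant. We avoid the loss by performing the polarization with the
mean itself.

\begin{proposition}\label{convex}
Let $f$ be a biholomorphic map of $B$ onto an open convex subset of $X$, with
\[
f(z)=z+P(z,z)+O(\|z\|^3)\qquad(z\rightarrow0),
\]
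where $P$ is bounded, symmetric and bilinear. Then
$\|P(x,y)\|\leq\|x\|\|y\|$ for all $x,y\in X$.
\end{proposition}

\begin{proof}
By convexity,
\[
m(x,y)=f^{-1}\bigl(\tfrac12(f(x)+f(y))\bigr)
\]
is a holomorphic map of $B\times B$ into $B$. Write $s=\frac12(x+y)$ and
$d=\frac12(x-y)$, and let $O_3$ stand for terms of order at least three in
$(x,y)$. We have $f^{-1}(w)=w-P(w,w)+O(\|w\|^3)$ and
$\frac12(P(x,x)+P(y,y))=P(s,s)+P(d,d)$. Hence
\begin{equation}\label{mean}
m(x,y)=s+P(d,d)+O_3.
\end{equation}
Since $B=-B$, the formula
\[
F(x,y)=m\bigl(-m(-x,-y),\,-m(x,y)\bigr)
\]
again defines a holomorphic map of $B\times B$ into $B$. By (\ref{mean}), the
two arguments of the outer mean are $s-P(d,d)+O_3$ and $-s-P(d,d)+O_3$. A
second application of (\ref{mean}) gives
\[
F(x,y)=-P(d,d)+P(s,s)+O_3=P(x,y)+O_3.
\]
For $x,y\in B$, the function $\zeta\mapsto F(\zeta x,\zeta y)$ maps the unit
disc into $B$, and the coefficient of $\zeta^2$ in its Taylor series is
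$P(x,y)$. Cauchy's estimate shows that $\|P(x,y)\|\leq1$.
\end{proof}

We need two standard facts from \cite{KU,BKU} (see also \cite{Arazy}). Write
$Q_a(z)=\{z,a,z\}$, which is conjugate linear in $a\in X_s$.
\begin{itemize}
\item[(i)] The complete holomorphic vector fields on $B$ form a real vector
space $\mathfrak g$ with $\mathfrak g\cap i\mathfrak g=\{0\}$. They are the
maps $z\mapsto a+iHz-Q_a(z)$, where $a\in X_s$ and $H$ is hermitian.
\item[(ii)] The orbit of $0$ under the biholomorphic automorphisms of $B$ is
$B\cap X_s$.
\end{itemize}
The next lemma is the second order part of the usual formula for a M\"obius
transformation. We derive it from (i) and (ii).

\begin{lemma}\label{mobius}
Let $g$ be a biholomorphic automorphism of $B$, and let $b=g^{-1}(0)$. Then
$f=g'(0)^{-1}(g-g(0))$ satisfies $f(z)=z+Q_b(z)+O(\|z\|^3)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the conjugate linear involution of
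$\mathfrak g+i\mathfrak g$ which fixes $\mathfrak g$, and let $\iota$ be the
vector field $\iota(z)=z$. Since $i\iota\in\mathfrak g$, we have
$\theta\iota=-\iota$. For $c\in X_s$, both $c-Q_c$ and $i(c+Q_c)$ lie in
$\mathfrak g$. Hence $Q_c$ and the constant field $c$ lie in
$\mathfrak g+i\mathfrak g$, with $\theta c=-Q_c$ and $\theta Q_c=-c$. The
pull-back
\[
(g^*\xi)(z)=g'(z)^{-1}\xi(g(z))
\]
is complex linear and preserves $\mathfrak g$. It therefore preserves
$\mathfrak g+i\mathfrak g$ and commutes with $\theta$.

Let $a=g(0)$, which is in $X_s$ by (ii), and write
$f(z)=z+P(z,z)+O(\|z\|^3)$. Then
\[
g^*(\iota-a)(z)=f'(z)^{-1}f(z)=z-P(z,z)+O(\|z\|^3).
\]
By (i), each element of $\mathfrak g+i\mathfrak g$ is a polynomial of degree
at most two whose quadratic part has the form $-Q_d$ with $d\in X_s$. Thus
for some $d\in X_s$ we have $P(z,z)=Q_d(z)$ and $g^*(\iota-a)=\iota-Q_d$.
Applying $\theta$, we obtain
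\[
g^*(Q_a-\iota)=d-\iota.
\]
The field $Q_a-\iota$ vanishes at $0=g(b)$. Hence $d-\iota$ vanishes at $b$,
that is, $d=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Let $b\in X_s$ with $\|b\|<1$. By (ii) there is an automorphism $g$ of $B$
with $g(b)=0$. The map $f$ of Lemma \ref{mobius} carries $B$
biholomorphically onto an affine image of $B$, which is convex. Proposition
\ref{convex} gives $\|\{x,b,y\}\|\leq\|x\|\|y\|$, and the theorem follows by
homogeneity in $b$.
\end{proof}

\section{Some applications}\label{appl}

We begin with the Jordan triple analogue of Sebesty\'en's theorem \cite{Seb}
that $C^*$-seminorms are submultiplicative.

\begin{corollary}
Let $q$ be a seminorm on a Jordan triple $U$ such that
$q(\{x,x,x\})=q(x)^3$ for all $x$. Then $q(\{x,y,z\})\leq q(x)q(y)q(z)$ for
all $x,y,z$.
\end{corollary}

\begin{proof}
By (\ref{bound}), the completion of $U/\ker q$ is a Jordan triple satisfying
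(b) of Theorem \ref{main}. It is therefore the $\ell_\infty$-sum of a
$JB^*$-triple and an anti-$JB^*$-triple. The product of each summand is
contractive, by Theorem \ref{partial} or by \cite{FR}.
\end{proof}

\begin{corollary}
A Banach Jordan triple $U$ is topologically isomorphic to the direct sum of a
$JB^*$-triple and an anti-$JB^*$-triple if and only if there is a $\delta>0$
with $\|\{x,x,x\}\|\geq\delta\|x\|^3$ for all $x\in U$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{main}. If it holds, then the
iterated cubes $x_n$ of $x$ satisfy
\[
\delta^{(3^n-1)/2}\|x\|^{3^n}\leq\|x_n\|\leq M^{(3^n-1)/2}\|x\|^{3^n}.
\]
As in the proof of Theorem \ref{main}, it follows that every bounded
automorphism $g$ has norm at most $(M/\delta)^{1/2}$. In the equivalent norm
$\sup_g\|gx\|$ the triple $U$ is hermitian. The limit in (\ref{radius}) is
the same for both norms, and so $p(x)\geq\delta^{1/2}\|x\|$. The homomorphism
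$\pi$ of Theorem \ref{structure} is then bounded below and has dense range.
\end{proof}

A simply connected hermitian symmetric space of finite dimension is a product
of a factor of noncompact type, a flat factor, and a factor of compact type.
The following is the infinitesimal form of this statement for an arbitrary
reflexive model space. No norm identity is assumed.

\begin{theorem}\label{reflexive}
Let $U$ be a hermitian Jordan triple which is reflexive as a Banach space,
and let $U_0$ be its annihilator. Then $U$ is a direct sum
$U_+\oplus U_0\oplus U_-$ of closed ideals such that, for each nonzero
$x\in U_\pm$, the operator $\pm L(x,x)$ is nonzero and has nonnegative
spectrum.
\end{theorem}

\begin{proof}
Let $\pi:U\rightarrow E=E_+\oplus_\infty E_-$ be as in Theorem
\ref{structure}, and put $N_\pm=\ker p_\pm$, so that $U_0=N_+\cap N_-$. By
(\ref{Lbound}) there is a bounded sesquilinear map
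$\Lambda:E\times E\rightarrow B(U)$ with $\Lambda(\pi x,\pi y)=L(x,y)$. By
continuity, each $\Lambda(a,a)$ is hermitian, (\ref{J}) holds with $\Lambda$
in place of $L$, and
\begin{equation}\label{Lambda}
\pi\Lambda(a,b)=L(a,b)\pi,\qquad\Lambda(\pi x,b)z=\Lambda(\pi z,b)x.
\end{equation}

Let $a\in E_+$ and $b\in E_-$. Using (\ref{J}) in the two possible orders, we
get
\[
[\Lambda(a,b),\Lambda(a,a)]=0,\qquad
[\Lambda(a,a),\Lambda(a,b)]=\Lambda(a^{[3]},b).
\]
Thus $\Lambda(a^{[3]},b)=0$. By (\ref{fc}), each $a\in E_+$ is a limit of
elements $L(a,a)f(L(a,a))a$ with $f$ a polynomial, and so by (\ref{pol3}) the
cubes span a dense subspace of $E_+$. Hence $\Lambda(E_+,E_-)=0$, and
similarly $\Lambda(E_-,E_+)=0$.

Let $U_\pm$ be the closed span of $\Lambda(E_\pm,E_\pm)U$. By (\ref{Lambda}),
$U_\pm\subseteq N_\mp$. If $x\in U_+$ and $y\in U$, then
$L(x,y)=\Lambda(\pi_+x,\pi_+y)$ and $L(y,x)=\Lambda(\pi_+y,\pi_+x)$ have
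their ranges in $U_+$. Thus $U_+$ is an ideal, and so is $U_-$.

Let $G$ be the group of isometries generated by the operators
$e^{it\Lambda(a,a)}$, with $a\in E_+$ and $t\in\mathbb R$. By differentiation
and polarization, $U_+$ is contained in the closed span of the vectors $gu-u$
$(g\in G,\ u\in U)$. The two spaces are equal, since the generators of $G$
act trivially on $U/U_+$. We claim that $N_+$ is the space of fixed vectors
of $G$. If $z\in N_+$, then $\pi z\in E_-$, and the second formula in
(\ref{Lambda}) shows that $\Lambda(E,E_+)z=0$. Conversely, if $z$ is fixed
and $a=\pi_+z$, then $a^{[3]}=\pi_+\Lambda(a,a)z=0$, so that $z\in N_+$.

The rest is the usual mean ergodic argument. The Ryll-Nardzewski theorem
\cite{RN} states that a group of affine isometries of a nonempty weakly
compact convex set has a fixed point. Given $u\in U$, the closed convex hull
of $Gu$ therefore contains a vector $u_0\in N_+$, and $u-u_0\in U_+$. Given
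$z\in N_+\cap U_+$, choose $\psi\in U^*$ with $\psi(z)=\|z\|$. The closed
convex hull of the orbit of $\psi$ contains a $G$-invariant functional. That
functional takes the value $\|z\|$ at $z$ and vanishes on $U_+$, whence
$z=0$. Thus $U=U_+\oplus N_+$, and in the same way $U=U_-\oplus N_-$. Since
$U_-\subseteq N_+$, the latter gives $N_+=U_-\oplus U_0$. Finally, a nonzero
$x\in U_\pm$ has $p_\mp(x)=0$ and $p_\pm(x)>0$.
\end{proof}

\section{Examples}\label{ex}

\noindent{\bf 6.1.}
A $C^*$-ternary ring with product $[x,y,z]$ becomes a Jordan triple under
$\frac12([x,y,z]+[z,y,x])$, and it satisfies (b) of Theorem \ref{main}. By
uniqueness, the ideals $U_\pm$ are the summands found by Zettl \cite{Zettl}.
Theorem \ref{main} shows that their existence as Jordan ideals depends
neither on associativity nor on the axiom
$\|[x,y,z]\|\leq\|x\|\|y\|\|z\|$.

\bigskip
\noindent{\bf 6.2.}
The range of $\pi$ need not be closed, and reflexivity cannot be omitted from
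Theorem \ref{reflexive}. Give $U=C[-1,1]$ the supremum norm and the product
\[
\{f,g,h\}(s)=sf(s)\overline{g(s)}h(s).
\]
This is a hermitian Jordan triple with zero annihilator, and
\[
p_\pm(f)=\max_{0\leq s\leq1}s^{1/2}|f(\pm s)|.
\]
Both $E_+$ and $E_-$ may be identified with $C_0(0,1]$, with products of
opposite sign. Every element of $\ker p_++\ker p_-$ vanishes at $0$. Hence
the constant function $1$ is not a sum of a positive and a negative part, and
$(\pi_+1,0)$ is not in $\pi(U)$.

\bigskip
\noindent{\bf 6.3.}
In Theorem \ref{structure} it is not enough that each $L(x,x)$ have real
spectrum. On $\mathbb C^2$ let
\[
[x,y]=x_1\bar y_1-x_2\bar y_2,\qquad\{x,y,z\}=\tfrac12([x,y]z+[z,y]x).
\]
This is a Jordan triple, and the eigenvalues of $L(x,x)$ are $[x,x]$ and
$\frac12[x,x]$. The function $p_+$ vanishes at $(1,1)$ and at $(1,-1)$, but
not at their sum.

\bigskip
\noindent{\bf 6.4.}
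Complex scalars are essential in Theorem \ref{main}. Regard $\mathbb C$ as a
real Banach space with the product $\{x,y,z\}=xyz$. Then (\ref{J}) holds and
$|x^{[3]}|=|x|^3$. We have $1^{[3]}=1$ and $i^{[3]}=-i$, so that both signs
occur, although there are no nontrivial ideals.

\bigskip
\noindent{\bf 6.5.}
One cannot prove Theorem \ref{partial} by embedding the partial product in a
$JB^*$-triple. For $2<r<\infty$, let $X$ be $\mathbb C^2$ with the Thullen
domain $|z|^2+|w|^r<1$ as its open unit ball. Differentiating the
automorphisms
\[
(z,w)\mapsto\Bigl(\frac{z+t}{1+tz},\
\frac{(1-t^2)^{1/r}\,w}{(1+tz)^{2/r}}\Bigr)\qquad(-1<t<1)
\]
at $t=0$, we see that $e=(1,0)\in X_s$ and $Q_e(z,w)=(z^2,\frac2rzw)$. Thus
$\{e,e,e\}=e$, while $\{e,e,(0,1)\}=\frac1r(0,1)$. In a Jordan triple the
Peirce decomposition allows only the eigenvalues $0$, $\frac12$ and $1$ for
$L(e,e)$ when $\{e,e,e\}=e$.

\end{document}
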